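\documentclass[12pt]{amsart}
\usepackage[scale=0.84]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ddr}{\mathrm{d}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ind}{\mathbf{1}}

\title[Lineages and coexistence in spatial logistic CSBPs]{Ancestral lineages and coexistence in spatial continuous-state branching processes with logistic competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
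We study the genealogy of a population on $\Zd$ whose colonies are continuous-state branching processes with logistic competition, coupled by migration. For all growth and competition rates at which the equilibrium is non-trivial, we show that an ancestral lineage satisfies an invariance principle. Two lineages remain distinct up to time $t$ with a probability of order $t^{-1/2}$ if $d=1$, $1/\log t$ if $d=2$, and $1$ if $d\geq 3$. Neutral types therefore coexist if and only if $d\geq 3$. In dimensions one and two we also find the limit law of the coalescence time of distant individuals. The proofs rest on an infinite-dimensional version of Foucart's bidual diffusion, made of the lineage and of a finite mass around it. A commutation relation between gradients and the Laplace dual semigroup takes the place of Siegmund duality and shows that this process regenerates.
\end{abstract}

\maketitle

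\section{Introduction}

Logistic continuous-state branching processes (LCSBPs), introduced by Lambert \cite{La}, describe a population whose members reproduce according to a branching mechanism $\Psi$ and die at a rate proportional to the population size. An isolated population of this kind typically vanishes. A lasting equilibrium can be obtained by placing a colony at each site of $\Zd$ and letting individuals migrate. When $\Psi$ is quadratic, this gives the system
\begin{equation}\label{feller}
\ddr Z_t(i)=\Big(\Delta Z_t(i)+\theta Z_t(i)-\frac c2Z_t(i)^2\Big)\ddr t+\sigma\sqrt{Z_t(i)}\,\ddr B_t(i),\quad i\in\Zd,
\end{equation}
where $\Delta$ is the generator of a random walk. Etheridge \cite{Et} proved that \eqref{feller} survives when $\theta$ is large. Hutzenthaler and Wakolbinger \cite{HW} proved that it dies out when $\theta$ is small, and established convergence to equilibrium.

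Much of the interest in such models comes from population genetics. The classical predictions of Wright and Mal\'ecot treat ancestral lineages as independent random walks until they merge. This is exact when the colony sizes are frozen and equal. When they fluctuate, a lineage jumps from $i$ to $j$ at a rate proportional to $Z(j)/Z(i)$. It is then a random walk in a dynamic random environment without uniform ellipticity, and different lineages are correlated through this environment. Barton, Depaulis and Etheridge \cite{BDE} argued that the classical picture should nevertheless be recovered on large scales, with effective parameters.

The rigorous results that we know of are of two kinds. For models with at most one individual per site and a graphical construction, the whole supercritical phase was treated by Neuhauser \cite{Ne} and by Birkner, \v{C}ern\'y, Depperschmidt and Gantert \cite{BCDG}. For discrete-time logistic branching random walks with sufficiently weak competition, Birkner, \v{C}ern\'y and Depperschmidt \cite{BCD} proved a central limit theorem for one lineage. In that regime, Birkner, Depperschmidt and Schl\"uter obtained a quenched version \cite{BDS1} and the asymptotics of planar coalescence times \cite{BDS2}. For two-type versions of \eqref{feller}, Blath, Etheridge and Meredith \cite{BEM} proved coexistence when the competition between types is weak enough, which leaves out the neutral case.

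Our purpose is to establish the classical picture for spatial LCSBPs \emph{whenever their equilibrium is non-trivial}, with no assumption of high density or weak competition. We show that a lineage is diffusive (Theorem~\ref{thmCLT}). We find the order of the tail of coalescence times in every dimension, and deduce that neutral types coexist exactly when $d\geq3$ (Theorem~\ref{thmtail}). We then identify the coalescence times of distant individuals (Theorem~\ref{thmfar}). To our knowledge these results are new already for \eqref{feller}.

We start from the work of Foucart \cite{F19,F21} on a single colony. There, $Z$ is in Laplace duality with a diffusion $U$, and is studied through the Siegmund dual of $U$, called the bidual process. Laplace duality carries over to $\Zd$. Siegmund duality relies on a total order, and we replace it by the commutation relation
\begin{equation}\label{commintro}
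\nabla P_t=P_t^{(1)}\nabla .
\end{equation}
Here $P_t$ is the semigroup of $U$, and $P^{(1)}_t$ is a Feynman--Kac semigroup for a pair $(V,\gamma)$, where $\gamma$ is a random walk and $V$ is a copy of $U$ receiving mass at rate $c/2$ along $\gamma$. The scheme is
\[
Z\ \overset{\textbf{Laplace dual}}{\longleftrightarrow}\ U\ \overset{\textbf{gradient, Doob transform}}{\longrightarrow}\ (V,\gamma).
\]
For a single colony the Doob transform is exactly Foucart's bidual. On $\Zd$, its component $\gamma$ is the ancestral lineage, so that the infinite environment is traded for the finite mass $V$.

In the diffusive case, a Feynman--Kac duality of this kind for several types is due to Greven, Sturm, Winter and Z\"ahle \cite{GSWZ}. Its weights can grow exponentially, and the difficulty is to control it at large times. Our main step, Theorem~\ref{thmreturn}, uses \eqref{commintro} to show that the bidual returns quickly to states of small mass. The argument can be seen as an analytic counterpart of Neuhauser's renewal construction \cite{Ne}, combined with the left-to-right ordering of a logistic population of Le, Pardoux and Wakolbinger \cite{LPW}.

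Section~\ref{secprelim} presents the model and its Laplace dual, and Section~\ref{secmain} contains the results. Section~\ref{secone} explains the link with the one-dimensional bidual. The proofs are in Section~\ref{secproofs}. They use an estimate on the extinction time of $U$, which is proved separately in Section~\ref{secblock} by adapting the block construction of Bezuidenhout and Grimmett \cite{BG}.

\section{Preliminaries}\label{secprelim}

\noindent\textbf{Notations.} Let $\ell^1_+$ be the set of $u:\Zd\to[0,\infty)$ with finite mass $|u|:=\sum_i|u(i)|$. We write $\delta_x$ for the unit mass at $x$, $\langle u,z\rangle:=\sum_iu(i)z(i)$, and $\|x\|$ for the Euclidean norm of a site. The derivative with respect to $u(x)$ is denoted by $\partial_x$, and $\nabla f(u,x):=\partial_xf(u)$. The letters $C,\lambda$ stand for positive finite constants that may change from line to line.

\subsection{Spatial LCSBPs with two neutral types}
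Let $m$ be a symmetric probability on $\Zd\setminus\{0\}$ whose support is finite and generates $\Zd$. Set $\Delta z(i):=\sum_jm(j-i)(z(j)-z(i))$. Fix $c>0$ and a branching mechanism
\[
\Psi(v)=-\theta v+\frac{\sigma^2}{2}v^2+\int_0^\infty(e^{-vr}-1+vr)\,\pi(\ddr r).
\]
We assume that $\theta>0$, that $\int r^p\pi(\ddr r)<\infty$ for all $p\geq2$, and that $\beta:=\Psi''(0)>0$. Then $\Psi'\geq-\theta$, and $\Psi''$ is non-increasing with values in $(0,\beta]$.

The population $Z=X+Y$ carries two neutral types. The first one satisfies
\begin{equation}\label{twotype}
\ddr X_t(i)=\Big(\Delta X_t(i)+\theta X_t(i)-\frac c2X_t(i)Z_t(i)\Big)\ddr t+\ddr M^X_t(i),
\end{equation}
where
\[
M^X_t(i)=\sigma\int_0^t\sqrt{X_s(i)}\,\ddr B^X_s(i)+\int_0^t\int_0^{X_{s-}(i)}\int_0^\infty r\,\tilde N^X_i(\ddr s,\ddr v,\ddr r).
\]
Here $B^X(i)$ is a Brownian motion and $\tilde N^X_i$ is a compensated Poisson measure with intensity $\ddr s\,\ddr v\,\pi(\ddr r)$. The second type satisfies the same equation with $X$ replaced by $Y$, and all the noises are independent. The sum $Z$ is the spatial LCSBP.

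We consider nonnegative weak solutions with $\sup_i\sup_{s\leq t}\EE[Z_s(i)^p]<\infty$ for all $p,t$. They exist as soon as this holds for $t=0$, by the usual approximation in finite boxes: It\^o's formula and Gronwall's lemma give the moment bounds, hence tightness. See \cite{BEM,GSWZ,BDFK} for such constructions. Our statements apply to any such solution.

\subsection{Interacting diffusions with finite mass}\label{seccomp}
Consider a system
\begin{equation}\label{generalR}
\ddr R_t(i)=\big(\Delta R_t(i)+b_t(i,R_t(i))\big)\ddr t+\sqrt{cR_t(i)}\,\ddr B_t(i),\quad R_0\in\ell^1_+.
\end{equation}
The drift $b_t(i,r)$ is progressively measurable and locally Lipschitz in $r$, and $b_t(i,r)-\theta r$ is non-increasing in $r$. The \emph{input} $b_t(i,0)$ is nonnegative, with finite total $I_t:=\int_0^t\sum_ib_s(i,0)\ddr s$.

The following facts come from the Yamada--Watanabe argument; see \cite[Proposition 2.1 and Lemma 3.3]{HW}, whose proofs allow $b$ to depend on $(t,i)$. There is a pathwise unique solution, continuous in $\ell^1_+$ and non-decreasing in $(R_0,b)$. Two solutions with the same drift satisfy $\EE|R_t-R'_t|\leq e^{\theta t}|R_0-R'_0|$. For $\Lambda\subset\Zd$, let $R^\Lambda$ solve \eqref{generalR} in $\Lambda$ and vanish outside. Then $R^\Lambda$ increases to $R$ as $\Lambda\uparrow\Zd$.

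Summing over $i$ shows that $|R|$ is dominated by a Feller diffusion with immigration, $\ddr\xi_t=\theta\xi_t\ddr t+\ddr I_t+\sqrt{c\xi_t}\,\ddr B_t$. Hence there is $C_0<\infty$ such that, for any deterministic $b$,
\begin{align}
\EE\Big[e^{-2\beta\int_0^1|R_s|\ddr s};R_1=0\Big]&\geq e^{-C_0|R_0|}\quad\text{if there is no input},\label{kill}\\
\EE\big[e^{-\frac{2\theta}{c}|R_t|}\big]&\geq e^{-\frac{2\theta}{c}(|R_0|+I_t)}.\label{killinput}
\end{align}

We call \emph{solution with input $\alpha$} the solution for $b_t(i,r)=\alpha_t(i)-\Psi(r)$. Two couplings will be used.
\begin{itemize}
\item[(D)] Let $V$ have input $\alpha$. Given $V$, let $R$ solve \eqref{generalR} with new Brownian motions and $b_t(i,r)=\alpha'_t(i)+\Psi(V_t(i))-\Psi(V_t(i)+r)$. Then $V+R$ is a solution with input $\alpha+\alpha'$.
\item[(A)] Let $V^1,V^2$ be independent, with inputs $\alpha^1,\alpha^2$. Their sum is a solution with input $\alpha^1+\alpha^2+\Psi(V^1+V^2)-\Psi(V^1)-\Psi(V^2)$. As $\Psi$ is superadditive, it dominates a solution with input $\alpha^1+\alpha^2$ started from $V^1_0+V^2_0$.
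\end{itemize}

\subsection{Laplace duality and equilibrium}
Let $U$ be the solution with no input, $P_t$ its semigroup, and
\[
\zeta:=\inf\{t\geq0:U_t=0\},\qquad q(u):=\PP_u(\zeta<\infty).
\]
By \eqref{kill} and the Markov property, $|U_t|\to\infty$ a.s.\ on $\{\zeta=\infty\}$. The Laplace duality of \cite{HW,F19}, which is checked again in Section~\ref{secdual}, reads
\begin{equation}\label{laplace}
\EE\big[e^{-\langle u,Z_t\rangle}\big]=\EE\big[e^{-\langle U_t,Z_0\rangle}\big],
\end{equation}
with $U$ started from $u$ and independent of $Z_0$.

Take $Z_0\equiv1$. Then the law of $Z_t$ is translation invariant and \eqref{laplace} tends to $q(u)$. The moments of $Z_t(0)$ stay bounded, since
\[
\frac{\ddr}{\ddr t}\EE[Z_t(0)^p]\leq C_p\big(1+\EE[Z_t(0)^p]\big)-\frac{cp}2\EE[Z_t(0)^{p+1}].
\]
Thus $Z_t$ converges in law to a translation invariant probability $\bar\nu$ with finite moments and Laplace transform $q$. It is invariant because $P_tq=q$. For \eqref{feller}, it is the upper invariant measure of \cite{HW}. We assume from now on that it is non-trivial:
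\begin{equation}\tag{S}
\rho:=\int z(0)\,\bar\nu(\ddr z)>0.
\end{equation}
Equivalently, $U$ survives with positive probability. Set
\[
h(u,x):=-\partial_xq(u)=\int z(x)e^{-\langle u,z\rangle}\bar\nu(\ddr z),\qquad h_2(u,x,y):=\int z(x)z(y)e^{-\langle u,z\rangle}\bar\nu(\ddr z).
\]
By (A), $q(u+u')\geq q(u)q(u')$, whence $h_2(0,x,y)\geq\rho^2$. Jensen's inequality then gives
\begin{equation}\label{hbounds}
\rho e^{-C|u|}\leq h(u,x)\leq\rho,\qquad \rho^2e^{-C|u|}\leq h_2(u,x,y)\leq C.
\end{equation}

\subsection{Lineages and coalescence times}
We read the genealogy at equilibrium from neutral types. Fix $0<t_1<\dots<t_n$ and sites $x_1,\dots,x_n$. Start the population from $\bar\nu$ at time $-t_n$, and give type $X$ to the inhabitants of $x_n$ only. At each later time $-t_l$, turn into type $Y$ all the mass lying outside $x_l$. Then $X_0(0)$ is the mass at the origin whose ancestors lived at $x_l$ at time $-t_l$ for every $l$. The \emph{ancestral lineage} $\Gamma$ of a typical individual, placed at the origin, is defined by
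\begin{equation}\label{deflineage}
\PP(\Gamma_{t_1}=x_1,\dots,\Gamma_{t_n}=x_n):=\EE[X_0(0)]/\rho.
\end{equation}

Next, let $Z_0$ have law $\bar\nu$ and $X_0=Y_0=Z_0/2$. This gives independent uniform types to the individuals living at time $0$. Two individuals living at time $t$ then have types $X$ and $Y$, in this order, with probability $1/4$ if their ancestors at time $0$ differ, and $0$ otherwise. The \emph{coalescence time} $T_x$ of a typical pair living at $x$ and $0$ is thus defined by
\begin{equation}\label{defcoal}
\PP(T_x>t):=\frac{4\,\EE[X_t(x)Y_t(0)]}{\EE[Z_t(x)Z_t(0)]}.
\end{equation}

\section{Main results}\label{secmain}

Let $k\in\{0,1,2\}$ and $\bx=(x_1,\dots,x_k)$. Under $\PP_{u,\bx}$, let $\gamma^1,\dots,\gamma^k$ be independent random walks with generator $\Delta$ started from $\bx$. Given these walks, let $V$ solve
\[
\ddr V_t(i)=\Big(\Delta V_t(i)-\Psi(V_t(i))+\frac c2\sum_{l=1}^k\ind_{\{\gamma^l_t=i\}}\Big)\ddr t+\sqrt{cV_t(i)}\,\ddr B_t(i),\quad V_0=u.
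\]
Define
\[
W_t:=\exp\Big(-\sum_{l=1}^k\int_0^t\Psi'\big(V_s(\gamma^l_s)\big)\ddr s\Big)\leq e^{k\theta t},\qquad P^{(k)}_tF(u,\bx):=\EE_{u,\bx}\big[W_tF(V_t,\gamma^1_t,\dots,\gamma^k_t)\big].
\]
Note that $P^{(0)}_t=P_t$. We write $\gamma$ for $\gamma^1$ when $k=1$. The first statement constructs the bidual process and relates it to the genealogy.

\begin{proposition}\label{propbidual}
One has $P^{(1)}_th=h$. The densities $W_th(V_t,\gamma_t)/h(u,x)$ with respect to $\PP_{u,x}$ therefore define the laws $\QQ_{u,x}$ of a Markov process $(V,\gamma)$, which we call the bidual process. The lineage $\Gamma$ has the law of $\gamma$ under $\QQ_{0,0}$. Moreover, $H_t:=P^{(2)}_th_2$ is non-increasing in $t$, and
\[
\PP(T_x>t)=H_t(0,x,0)/h_2(0,x,0).
\]
\end{proposition}

\begin{theorem}[Returns of the bidual process]\label{thmreturn}
Assume \textup{(S)}. There are $C,\lambda$ such that for all $|u|\leq1$, $x\in\Zd$ and $n\geq1$,
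\[
\QQ_{u,x}\big(|V_1|>1,\dots,|V_n|>1\big)\leq Ce^{-\lambda n}.
\]
\end{theorem}

The next three theorems describe the genealogy on large scales.

\begin{theorem}[Invariance principle for lineages]\label{thmCLT}
Assume \textup{(S)}. As $n\to\infty$, the process $(\Gamma_{nt}/\sqrt n,\,t\geq0)$ converges in law, in the Skorokhod space, to a centred Brownian motion with a positive definite covariance matrix $\Sigma$.
\end{theorem}

Set $G(t):=\sqrt t$ if $d=1$, $G(t):=\log t$ if $d=2$, and $G(t):=1$ if $d\geq3$.

\begin{theorem}[Coalescence and coexistence]\label{thmtail}
Assume \textup{(S)}. For every $x\in\Zd$ there is $C_x<\infty$ such that
\begin{equation}\label{tail}
\frac{1}{C_xG(t)}\leq\PP(T_x>t)\leq\frac{C_x}{G(t)},\quad t\geq2.
\end{equation}
Let moreover $(X,Y)$ solve \eqref{twotype}, with $Z_0$ of law $\bar\nu$.
\begin{itemize}
\item[i)] If $d\leq2$, the types segregate. However they are arranged initially, $\EE[X_t(x)Y_t(y)]=O(1/G(t))$ for all $x,y$.
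\item[ii)] If $d\geq3$, the types coexist. If $\eta Z_0\leq X_0\leq(1-\eta)Z_0$ for some $\eta>0$, there is $\varepsilon>0$ such that $\PP(X_t(0)>\varepsilon,\,Y_t(0)>\varepsilon)\geq\varepsilon$ for all $t$.
\end{itemize}
\end{theorem}

\begin{theorem}[Coalescence of distant individuals]\label{thmfar}
Assume \textup{(S)} and let $\|x\|\to\infty$.
\begin{itemize}
\item[i)] If $d=1$, then $T_x/x^2$ converges in law to the hitting time of $0$ by a Brownian motion with variance $2\Sigma$ started from $1$.
\item[ii)] If $d=2$, then $\PP(T_x>\|x\|^{2s})\to1/s$ for every $s>1$.
\end{itemize}
\end{theorem}

\begin{example}
For \eqref{feller}, condition (S) holds when $\theta$ is large \cite{Et} and fails when $\theta$ is small \cite{HW}. The theorems cover every $\theta$ for which it holds. For a general mechanism, $\Psi(v)\leq-\theta v+\beta v^2/2$. By comparison of the duals, (S) holds for $\Psi$ whenever it holds for \eqref{feller} with $\sigma^2=\beta$.
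\end{example}

\begin{remark}
The laws of $\Gamma$ and $T_x$ are averaged over the population sizes, and we have no closed formula for $\Sigma$. Competition acts only within colonies, which is needed for \eqref{laplace}. The moment assumption on $\pi$ excludes the local explosions studied in \cite{F19,F21}.
\end{remark}

\section{A remark on the case without migration}\label{secone}

For an isolated colony, $U$ has generator $\frac c2uf''-\Psi f'$. The role of $h$ is played by the derivative of its scale function,
\[
h(u)=\exp\Big(\int_0^u\frac{2\Psi(v)}{cv}\ddr v\Big).
\]
The semigroup $P^{(1)}_t$ has generator $\frac c2uf''+(\frac c2-\Psi)f'-\Psi'f=(\frac c2uf'-\Psi f)'$, which vanishes on $h$. The Doob transform adds the drift $cuh'/h=2\Psi$. The transformed process therefore solves
\[
\ddr V_t=\sqrt{cV_t}\,\ddr B_t+\big(c/2+\Psi(V_t)\big)\ddr t,
\]
and is the bidual of \cite{F21}. Relation \eqref{commintro} becomes $(P_tf)'(u)=h(u)\QQ_u[f'(V_t)/h(V_t)]$. Since $V$ is reversible with respect to $h(u)\ddr u$, integrating in $u$ gives $\PP_u(U_t>y)=\QQ_y(V_t<u)$, which is Siegmund duality. The term $c/2$ in the drift of the bidual can thus be read as the contribution of one ancestral lineage.

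\section{Proofs of the main results}\label{secproofs}

\subsection{Duality identities and proof of Proposition~\ref{propbidual}}\label{secdual}
The generator associated with $P^{(k)}_t$ is
\[
\mathscr A_kF=\sum_i\Big[\frac c2u(i)\partial_i^2F+\big(\Delta u(i)-\Psi(u(i))\big)\partial_iF\Big]+\sum_{l=1}^k\Big[\frac c2\partial_{x_l}F+\Delta_lF-\Psi'(u(x_l))F\Big],
\]
where $\Delta_l$ acts on the site $x_l$. Let $\mathscr L$ be the generator of $(X,Y)$ and write $e_u:=e^{-\langle u,Z\rangle}$. As $\Delta$ is symmetric,
\begin{equation}\label{gen0}
\mathscr Le_u=e_u\sum_i\Big[Z(i)\Psi(u(i))+\frac c2u(i)Z(i)^2-u(i)\Delta Z(i)\Big]=\mathscr A_0e_u.
\end{equation}
The predictable covariation of $X(x)$ and $e_u$ has density $-(\Psi'(u(x))+\theta)X(x)e_u$. Hence
\begin{equation}\label{gen1}
\mathscr L(X(x)e_u)=X(x)\mathscr Le_u+e_u\Big[\Delta X(x)-\frac c2X(x)Z(x)-\Psi'(u(x))X(x)\Big]=\mathscr A_1(X(x)e_u).
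\end{equation}
The same holds with $Z(x)$ in place of $X(x)$. For a product of two coordinates, a further term appears only if they share a noise:
\begin{align}
\mathscr L(X(x)Y(y)e_u)&=\mathscr A_2(X(x)Y(y)e_u),\label{gen2}\\
\mathscr L(Z(x)Z(y)e_u)&=\mathscr A_2(Z(x)Z(y)e_u)+\ind_{\{x=y\}}\Psi''(u(x))Z(x)e_u.\label{gen3}
\end{align}
By the moment bounds, the corresponding Dynkin formulas hold for finitely supported $u$, and extend to $\ell^1_+$ by dominated convergence.

\begin{lemma}\label{lemduality}
Let $\Phi_t(u,\bx)=\EE[\Upsilon_t(\bx)e^{-\langle u,Z_t\rangle}]$, where $\Upsilon_t(\bx)$ is bounded in $L^2$, uniformly in $\bx$ and locally in $t$. Suppose that
\[
\Phi_t=\Phi_0+\int_0^t(\mathscr A_k\Phi_s+\Theta_s)\ddr s,
\]
with $\Theta_s(u,\bx)$ continuous in $u$ and bounded on bounded time intervals. Then
\[
\Phi_t=P^{(k)}_t\Phi_0+\int_0^tP^{(k)}_{t-s}\Theta_s\,\ddr s.
\]
\end{lemma}

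\begin{proof}
The function $\Phi_s$ and its first two derivatives in $u$ are bounded and continuous. Thus $|\mathscr A_k\Phi_s|\leq C(1+|u|^2)$, while $\EE[|V_t|^2]$ is locally bounded. By It\^o's formula, $f(s,t):=P^{(k)}_t\Phi_s(u,\bx)$ is absolutely continuous in $t$, with derivative $P^{(k)}_t\mathscr A_k\Phi_s$. By assumption, its derivative in $s$ is $P^{(k)}_t(\mathscr A_k\Phi_s+\Theta_s)$. Both are locally bounded. Lemma 4.4.10 of \cite{EK} then states that $f(t,0)-f(0,t)$ is, for almost every $t$, the integral of their difference along the segment $(s,t-s)$. This is the claim, and both of its sides are continuous in $t$.
\end{proof}

With \eqref{gen0}, the lemma gives \eqref{laplace}. With \eqref{gen1}, it shows that $\Phi_t(u,x):=\EE[X_t(x)e^{-\langle u,Z_t\rangle}]$ satisfies
\begin{equation}\label{dual1}
\Phi_t=P^{(1)}_t\Phi_0.
\end{equation}
Taking $X=Z$ at equilibrium yields $P^{(1)}_th=h$. In the construction leading to \eqref{deflineage}, the change of types at time $-t_l$ multiplies $\Phi$ by $\ind_{\{x=x_l\}}$. Applying \eqref{dual1} between these times, we get
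\[
\EE[X_0(0)]=\EE_{0,0}\big[W_{t_n}h(V_{t_n},\gamma_{t_n});\,\gamma_{t_1}=x_1,\dots,\gamma_{t_n}=x_n\big].
\]
Since $h(0,0)=\rho$, this identifies the law of $\Gamma$.

By \eqref{gen2}, the function $\Phi_t(u,x,y):=\EE[X_t(x)Y_t(y)e^{-\langle u,Z_t\rangle}]$ satisfies
\begin{equation}\label{dual2}
\Phi_t=P^{(2)}_t\Phi_0.
\end{equation}
It equals $H_t/4$ in the setting of \eqref{defcoal}. Finally, \eqref{gen3} at equilibrium gives
\begin{equation}\label{Hbar}
\bar H_t:=h_2-H_t=\int_0^tP^{(2)}_s\Theta\,\ddr s,\qquad\Theta(u,x,y)=\ind_{\{x=y\}}\Psi''(u(x))h(u,x)\geq0.
\end{equation}
So $H_t$ is non-increasing in $t$, and Proposition~\ref{propbidual} is proved.\qed

\medskip
We record three facts for later use. First, by comparison and because $\Psi'$ is increasing, $P^{(2)}_t$ preserves the nonnegative functions that are non-increasing in $u$. Both $H_t$ and $\bar H_t$ are therefore non-increasing in $u$. Second, by \eqref{hbounds},
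\begin{equation}\label{crude}
\QQ_{u,x}\leq e^{\theta t+C|u|}\,\PP_{u,x}\quad\text{on the events determined by time }t.
\end{equation}
Third, for $k\leq2$ and any nonnegative functional $F$ of $V_1$ and of the walks on $[0,1]$,
\begin{equation}\label{minor}
\EE_{u,\bx}[W_1F]\geq e^{-C_0|u|}\,\EE_{0,\bx}[W_1F].
\end{equation}
To see this, use (D) to write the process started from $u$ as $V+R$, with $V_0=0$ and $R_0=u$. Bound $\Psi'(V_s(i)+R_s(i))$ by $\Psi'(V_s(i))+\beta|R_s|$, keep only the event $\{R_1=0\}$, and apply \eqref{kill} conditionally on $V$ and the walks.

\subsection{Proof of Theorem~\ref{thmreturn}}
Let $\mathcal C$ be the set of bounded continuous functions on $\ell^1_+$ whose partial derivatives are continuous and uniformly bounded. It contains $q$.

\begin{lemma}\label{lemgrad}
If $f\in\mathcal C$, then $P_tf\in\mathcal C$ and $\nabla P_tf=P^{(1)}_t\nabla f$. If moreover $f\geq0$, then $|\partial_xP_1f|\leq C_0\sup f$ for every $x$.
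\end{lemma}

\begin{proof}
Let $f(u)=e^{-\langle u,z\rangle}$ with $z$ finitely supported, and take $X_0=Z_0=z$. Differentiating \eqref{laplace} and using \eqref{dual1} gives the commutation relation for $f$. In integrated form,
\[
P_tf(u+a\delta_x)-P_tf(u)=\int_0^aP^{(1)}_t\nabla f(u+s\delta_x,x)\,\ddr s.
\]
This identity is linear, and stable under bounded pointwise convergence of $(f,\nabla f)$. It extends to compactly supported $C^1$ functions of finitely many coordinates, by $C^1$ approximation with polynomials in the variables $e^{-u(i)}$. A cut-off removes the condition on the support. Approximating $f(u)$ by $f(u\ind_\Lambda)$, with $\Lambda$ finite, then gives all of $\mathcal C$.

The function $P^{(1)}_t\nabla f$ is bounded. It is continuous in $u$, as is $P_tf$, by the $L^1$ estimate of Section~\ref{seccomp}. This proves the first claim. By (D) and \eqref{kill}, copies of $U$ started from $u$ and $u+a\delta_x$ can be made to agree at time $1$ with probability at least $e^{-C_0a}$. This proves the second.
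\end{proof}

Set $\chi(u):=\ind_{\{|u|>1\}}$, $F_0:=h$ and $F_{n+1}:=P^{(1)}_1(\chi F_n)$. The probability in the theorem is $F_n(u,x)/h(u,x)$. By \eqref{hbounds}, it suffices to show that $\sup F_n$ decays exponentially. We do so by dominating $F_n$ by a gradient.

Since $q$ is convex and translation invariant, $q(u)\leq q(\delta_0)<1$ whenever $|u|=1$. Theorem~\ref{thmblock} below gives an exponential bound on $\PP_u(t<\zeta<\infty)$, uniform in $u$. We can therefore fix $\eta,\lambda>0$ so small that
\begin{equation}\label{choice}
\varrho:=(1+\eta)\sup_{|u|=1}\EE_u\big[e^{\lambda\lceil\zeta\rceil};\zeta<\infty\big]<1.
\end{equation}
Let $\phi$ be a non-decreasing $C^1$ function with $\phi(s)=s$ on $[0,1]$ and $\phi(s)\leq s\wedge(1+\eta)$ for all $s\geq0$. Starting from $f_0:=q$, define
\[
s_n:=\sup_{|u|\geq1}f_n(u),\qquad g_n:=s_n\,\phi(f_n/s_n),\qquad f_{n+1}:=P_1g_n.
\]
The functions $f_n,g_n$ are positive and belong to $\mathcal C$. We claim that
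\begin{equation}\label{domination}
F_n\leq-\nabla f_n.
\end{equation}
This is an equality for $n=0$. Suppose that it holds for $n$. On $\{|u|>1\}$ we have $f_n\leq s_n$, so $\phi'(f_n/s_n)\geq\chi$ and $-\nabla g_n\geq\chi F_n$. Lemma~\ref{lemgrad} gives $-\nabla f_{n+1}=P^{(1)}_1(-\nabla g_n)\geq F_{n+1}$, which proves \eqref{domination}.

In particular $f_n$ is non-increasing, and $s_n=\sup_{|u|=1}f_n(u)$. Now expand $f_n(u)=\EE_u[g_{n-1}(U_1)]$ one step at a time. Use $g_j\leq f_j$ as long as $U$ is alive, and $g_j\leq(1+\eta)s_j$ at the first integer time at which it is extinct. Since $\EE_u[q(U_n);\zeta>n]=\PP_u(n<\zeta<\infty)$, we obtain for $|u|=1$
\[
f_n(u)\leq\PP_u(n<\zeta<\infty)+(1+\eta)\sum_{j=1}^ns_{n-j}\,\PP_u(\lceil\zeta\rceil=j).
\]
By \eqref{choice}, $e^{\lambda n}s_n\leq1+\varrho\max_{j<n}e^{\lambda j}s_j$. Hence $s_n\leq e^{-\lambda n}/(1-\varrho)$. Finally, \eqref{domination} and the last part of Lemma~\ref{lemgrad} give $F_{n+1}\leq C_0(1+\eta)s_n$.\qed

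\medskip
As a consequence,
\begin{equation}\label{tight}
(|V_t|,\,t\geq0)\text{ is a tight family under }\QQ_{0,0}.
\end{equation}
Indeed, decompose according to the last integer time $\lfloor t\rfloor-n$ at which $|V|\leq1$. Theorem~\ref{thmreturn}, the bound \eqref{crude} and Markov's inequality yield $\QQ_{0,0}(|V_t|>K)\leq C\sum_{n\geq0}\min(e^{-\lambda n},e^{Cn}/K)$.

\subsection{Proof of Theorem~\ref{thmCLT}}\label{secregen}
Call \emph{step at time $n$} the pair $\big((\gamma_{n+s}-\gamma_n)_{s\leq1},\,V_{n+1}(\gamma_n+\cdot)\big)$. Let $\nu$ be the law of the step at time $0$ under $\QQ_{0,0}$. By \eqref{minor} and $h(u,x)\leq h(0,x)$, the conditional law of the step at time $n$ is at least $e^{-C_0}\nu$ on $\{|V_n|\leq1\}$.

We apply Nummelin's splitting \cite[Chapter 5]{MT}. At each integer $n\geq1$ with $|V_n|\leq1$, toss a coin with success probability $e^{-C_0}/2$. On success, draw the step from $\nu$. Otherwise draw it from the residual law, which is at most twice the original one. Then fill in the path of $V$ on $(n,n+1)$ from its conditional law. The law of $(V,\gamma)$ is unchanged. At integer times it remains Markov for the filtration $(\mathcal F_n)$ generated by the path up to time $n$ and the coins tossed strictly before $n$.

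We work under $\QQ_{0,0}$. Let $\tau_0:=0$ and let $\tau_1<\tau_2<\cdots$ be the times of success. Consider the processes
\begin{equation}\label{regen}
(\gamma_{\tau_k+s}-\gamma_{\tau_k})_{s\geq0}\quad\text{and}\quad(V_{\tau_k+s}(\gamma_{\tau_k}+\cdot))_{s\geq1},
\end{equation}
together with the later coins. They are independent of the past up to $\tau_k$, and their law does not depend on $k$.

By Theorem~\ref{thmreturn}, the time from one toss to the next has an exponential tail, uniformly in the past and in the outcome of the first toss. The number of tosses until a success is geometric. Hence $\tau_1$ has an exponential moment. Let $N_t$ count the jumps of $\gamma$ in $[0,t]$. It is a Poisson process under $\PP_{0,0}$, so \eqref{crude} gives
\[
\QQ_{0,0}(N_{\tau_1}>r)\leq\QQ_{0,0}(\tau_1>\varepsilon r)+e^{(\theta+e-1)\varepsilon r-r}.
\]
Taking $\varepsilon$ small shows that $\sup_{s\leq\tau_1}\|\gamma_s\|$ has an exponential moment too.

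The path $\gamma$ is thus a concatenation of i.i.d.\ pieces whose durations and diameters have exponential moments. Its law is invariant under $x\mapsto-x$, so the law of large numbers forces $\QQ_{0,0}[\gamma_{\tau_1}]=0$. Donsker's theorem and the law of large numbers for $(\tau_k)$ give the convergence, with
\[
\Sigma=\mathrm{Cov}(\gamma_{\tau_1})/\QQ_{0,0}[\tau_1].
\]
Under $\PP_{0,0}$, given any path of the walk, $|V_1|\leq1$ has positive probability, by comparison with a Feller diffusion with immigration. As $W_1h>0$,
\begin{equation}\label{irred}
\QQ_{0,0}(\tau_1=1,\,\gamma_1=x)>0\quad\text{for every }x\in\Zd.
\end{equation}
Therefore $\Sigma$ is positive definite.\qed

\subsection{Proof of Theorem~\ref{thmtail}: upper bound}
We may assume $d\leq2$. The idea is that the type frequencies fluctuate wherever both types are present, and that these fluctuations all contribute to the variance of $X_t(0)$, which is bounded.

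By Theorem~\ref{thmCLT} and \eqref{tight}, there are $K,\varepsilon>0$ and $r_0\geq1$ such that
\begin{equation}\label{ball}
\QQ_{0,0}(|V_r|\leq K,\,\|\gamma_r\|^2\leq r)\geq\varepsilon\quad\text{for all }r\geq r_0.
\end{equation}
Let $(X,Y)$ be as in \eqref{defcoal} and fix $t>r_0+1$. Set
\[
w_s(i):=(t-s)^{-d/2}\ind_{\{\|i\|^2\leq t-s\}}\ind_{\{1\leq s\leq t-r_0\}},\qquad\mathcal I:=\int_1^{t-r_0}(t-s)^{-d/2}H_s(0,0,0)\,\ddr s,
\]
and consider the martingale
\[
\xi_r:=\sum_i\int_0^rw_s(i)e^{-Z_{s-}(i)}\big(Y_{s-}(i)\,\ddr M^X_s(i)-X_{s-}(i)\,\ddr M^Y_s(i)\big).
\]
It has moments of all orders, and
\begin{equation}\label{varxi}
\EE[\xi_t^2]=\beta\int_0^t\sum_iw_s(i)^2\,\EE\big[X_s(i)Y_s(i)Z_s(i)e^{-2Z_s(i)}\big]\ddr s\leq C\mathcal I.
\end{equation}

We compute the covariation of $\xi$ with $X(x)e^{-\langle u,Z\rangle}$. The terms that come from the variation of $Z$ alone cancel between the two types. What remains has density
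\[
w_s(x)\Psi''(u(x))X_s(x)Y_s(x)e^{-\langle u+\delta_x,Z_s\rangle}.
\]
Lemma~\ref{lemduality} therefore applies to $\Upsilon_s(x)=\xi_sX_s(x)$, with $\Phi_0=0$ and
\[
\Theta_s(u,x)=\tfrac14w_s(x)\Psi''(u(x))H_s(u+\delta_x,x,x)\geq C^{-1}w_s(x)H_s(0,0,0)\ind_{\{|u|\leq K\}}.
\]
The inequality is \eqref{minor} applied to $H_{s-1}$. Since $h\leq\rho$, one has $P^{(1)}_rF(0,0)\geq\QQ_{0,0}[F(V_r,\gamma_r)]$ for $F\geq0$. By \eqref{ball},
\[
\EE[\xi_tX_t(0)]=\int_0^tP^{(1)}_{t-s}\Theta_s(0,0)\,\ddr s\geq C^{-1}\mathcal I.
\]
The Cauchy--Schwarz inequality and \eqref{varxi} now give $\mathcal I\leq C\sqrt{\mathcal I}$, with $C$ independent of $t$. So $\mathcal I$ is bounded. As $H_s$ is non-increasing in $s$, we get $H_t(0,0,0)\leq C/G(t)$.

For a general site $x$, the event $\{\gamma^1_1=x,\,\gamma^2_1=0,\,|V_1|\leq1\}$ has positive probability under $\PP_{0,(0,0)}$. By \eqref{minor} again, $H_t(0,x,0)\leq C_xH_{t+1}(0,0,0)$ for $t\geq1$. This proves the upper bound in \eqref{tail}.

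\subsection{Proof of Theorem~\ref{thmtail}: lower bound}
Let $(V^1,\gamma^1)$ and $(V^2,\gamma^2)$ be independent bidual processes, with joint law $\bQ_x:=\QQ_{0,x}\otimes\QQ_{0,0}$. We still write $(\mathcal F_n)$ for their joint filtration. Set
\[
A_t:=\beta\int_0^t\big(V^1_s(\gamma^2_s)+V^2_s(\gamma^1_s)\big)\ddr s,\qquad J_t(F):=e^{-A_t}\frac{F(V^1_t+V^2_t,\gamma^1_t,\gamma^2_t)}{h(V^1_t,\gamma^1_t)\,h(V^2_t,\gamma^2_t)}.
\]
The next lemma compares the true pair of lineages with this independent pair.

\begin{lemma}\label{lempair}
For every integer $n$ and every finite $(\mathcal F_j)$-stopping time $\tau$,
\[
H_n(0,x,0)\geq\rho^2\,\bQ_x[J_\tau(h_2);\tau\geq n],\qquad\bar H_n(0,x,0)\geq\rho^2\,\bQ_x[J_\tau(\bar H_{n-\tau});\tau\leq n].
\]
\end{lemma}

\begin{proof}
Let $F\geq0$ be non-increasing in $u$. Apply (A) conditionally on the walks, and use that $\Psi'$ is increasing with $\Psi'(a+b)\leq\Psi'(a)+\beta b$. This gives
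\[
P^{(2)}_1F(u_1+u_2,x_1,x_2)\geq\EE_{u_1,x_1}\otimes\EE_{u_2,x_2}\big[W^1_1W^2_1e^{-A_1}F(V^1_1+V^2_1,\gamma^1_1,\gamma^2_1)\big].
\]
After the Doob transforms, this reads $\bQ_x[J_{j+1}(F)\,|\,\mathcal F_j]\leq J_j(P^{(2)}_1F)$. Now $P^{(2)}_1H_j=H_{j+1}$ and $H_1\leq H_0=h_2$. Also $P^{(2)}_1\bar H_j\leq\bar H_{j+1}$ by \eqref{Hbar}, and $\bar H_0=0$. Hence $J_j(H_{(n-j)^+})$ and $J_j(\bar H_{(n-j)^+})$ are nonnegative supermartingales. Optional stopping concludes the proof.
\end{proof}

Let $0=\hat\tau_0<\hat\tau_1<\cdots$ be the regeneration times common to both processes. By Kendall's theorem \cite[Theorem 15.1.1]{MT}, an aperiodic renewal process has increments with an exponential moment if and only if its renewal sequence converges geometrically to a positive limit. The renewal sequence of $(\hat\tau_k)$ is the square of that of $(\tau_k)$, so $\hat\tau_1$ has an exponential moment.

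Let $\mathcal G_k$ be the past up to $\hat\tau_k$, and set $S_k:=\gamma^1_{\hat\tau_k}-\gamma^2_{\hat\tau_k}$. Then $S$ is a symmetric $(\mathcal G_k)$-random walk started from $x$. Its increments have an exponential moment, as in Section~\ref{secregen}, and charge every site by \eqref{irred}. Each $\hat\tau_k+1$ is an $(\mathcal F_j)$-stopping time.

Put $A^{(k)}:=A_{\hat\tau_{k+1}+1}-A_{\hat\tau_k+1}$, which is $\mathcal G_{k+2}$-measurable. By \eqref{regen}, the law of $(A^{(k)},S_{k+1},S_{k+2})$ given $\mathcal G_k$ is that of $(A^{(0)},S_1,S_2)$ under $\bQ_{S_k}$. We claim that
\begin{equation}\label{penalty}
\bQ_y[1\wedge A_{\hat\tau_1+1}]\leq Ce^{-\lambda\|y\|}.
\end{equation}
Let $p_s$ be the transition kernel of $\Delta$. Since $-\Psi(v)\leq\theta v$, we have $\EE_{0,y}[V_s(i)]\leq\frac c2se^{\theta s}p_s(y,i)$. Moreover $p_s(0,y)\leq e^{Cs-\|y\|}$, because $m$ has finite support. Together with \eqref{crude}, this gives
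\[
\bQ_y[A_t]\leq\beta c\,e^{2\theta t}\int_0^tse^{\theta s}p_{2s}(0,y)\,\ddr s\leq Ce^{Ct-\|y\|}.
\]
Then \eqref{penalty} follows on splitting according to whether $\hat\tau_1\leq\varepsilon\|y\|$, with $\varepsilon$ small.

We now condition $S$ to avoid the origin. When $d\leq2$, let $a$ be its potential kernel. We use the following facts from \cite[Chapters III and VII]{Sp}.
\begin{itemize}
\item One has $\bQ_y[a(S_1)]=a(y)+\ind_{\{y=0\}}$, and $a(y)$ is comparable to $\|y\|$ if $d=1$ and to $\log(1+\|y\|)$ if $d=2$.
\item For $x,y\neq0$, the mean number of visits to $y$ from $x$ before hitting $0$ is at most $2(a(x)\wedge a(y))$. During an excursion from $0$ it equals $1$.
\item If $d=1$, the probability of avoiding $0$ at times $1,\dots,k$ is at most $C_x/\sqrt k$.
\end{itemize}
Set $D_0:=1$ and, for $n\geq1$,
\[
D_n:=\frac{a(S_n)}{\bQ_x[a(S_1)]}\ind_{\{S_1\neq0,\dots,S_n\neq0\}}\ \text{ if }d\leq2,\qquad D_n:=1\ \text{ if }d\geq3.
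\]
This is a martingale. Let $\bQ^n:=D_n\cdot\bQ_x$. In every dimension, $\sum_k\bQ_x(S_k=y,D_k>0)$ is bounded in $y$.

\smallskip
\emph{The laws of $D_n/G(n)$ under $\bQ^n$, $n\geq2$, are tight.} If $d=1$, stopping $S^2$ at its first return to $0$ gives $\bQ^n[D_n]=\bQ_x[D_n^2]\leq C_x\sqrt n$. If $d=2$, then $\bQ^n(\|S_n\|>n^2)\leq C_x\bQ_x[\|S_n\|^2]/n^2$ tends to $0$, and $D_n\leq C_x\log n$ outside this event.

\smallskip
\emph{The laws of $\Xi_n$ under $\bQ^n$ are tight,} where, with $C$ as in \eqref{hbounds},
\[
\Xi_n:=A_1+\sum_{k<n}A^{(k)}+C\big(|V^1_{\hat\tau_n+1}|+|V^2_{\hat\tau_n+1}|\big).
\]
Indeed, the first term is $\mathcal G_1$-measurable and the last is independent of $\mathcal G_n$, so their laws do not depend on $n\geq1$. For the middle term, $a(y)\leq C\|y\|$ gives
\[
\bQ^n\Big(\sum_{k<n}A^{(k)}>K\Big)\leq\sum_{k<n}\bQ^n\Big[1\wedge\frac{A^{(k)}}K\Big]\leq C_x\sum_y\bQ_y\Big[\Big(1\wedge\frac{A^{(0)}}K\Big)\big(1+\|S_1\|+\|S_2\|\big)\Big].
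\]
By \eqref{penalty} and the Cauchy--Schwarz inequality, the last series converges for $K=1$. It therefore tends to $0$ as $K\to\infty$.

\smallskip
By \eqref{hbounds}, $J_{\hat\tau_n+1}(h_2)\geq e^{-\Xi_n}$. Since $\hat\tau_n\geq n$, Lemma~\ref{lempair} and the two tightness statements yield
\[
H_n(0,x,0)\geq\rho^2\,\bQ_x[e^{-\Xi_n}]\geq\rho^2\,\bQ^n\big[e^{-\Xi_n}/D_n\big]\geq\frac1{C_xG(n)}.
\]
Monotonicity in time completes the proof of \eqref{tail}.

Statements i) and ii) follow from \eqref{dual2}. Whenever $Z_0$ has law $\bar\nu$, one has $\Phi_0\leq h_2$, so $\Phi_t\leq H_t$. This gives i). Under the assumption of ii), $\Phi_0\geq\eta^2h_2$, so $\EE[X_t(0)Y_t(0)]$ is bounded away from $0$. As $\EE[Z_t(0)^4]$ is a finite constant, ii) follows.\qed

\subsection{Proof of Theorem~\ref{thmfar}}
We first check that $\bar\nu$ is mixing. Let $u,u'$ be finitely supported, and let $u'_y$ be the translate of $u'$ by $y$. We know that $q(u+u'_y)\geq q(u)q(u')$. Conversely, let $\Lambda$ be a box containing both supports. For $\|y\|$ large, $\Lambda$ and $\Lambda+y$ are disjoint, and Theorem~\ref{thmblock} gives
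\[
q(u+u'_y)\leq\PP_u(U^\Lambda_t=0)\,\PP_{u'}(U^\Lambda_t=0)+Ce^{-\lambda t}.
\]
Letting $\Lambda\uparrow\Zd$ and then $t\to\infty$, we see that $q(u+u'_y)\to q(u)q(u')$. Exponentials span a dense subspace of $L^2(\bar\nu)$, so $\bar\nu$ is mixing. In particular, for all $u,u'\in\ell^1_+$ and $i,j\in\Zd$,
\begin{equation}\label{mixing}
h_2(u+u'_y,i,j+y)\longrightarrow h(u,i)h(u',j)\quad\text{as }\|y\|\to\infty.
\end{equation}

Fix $\varepsilon>0$ and set $k_r:=\inf\{k:\|S_k\|\leq r\}$, which is finite since $d\leq2$. Before $k_r$, the walk visits a site $y$ at most $2a(y)$ times on average. By \eqref{penalty} and the exponential moment of the increments, for $\|x\|>r$,
\[
\bQ_x[1\wedge A_{\hat\tau_{k_r}+1}]+\bQ_x(\|S_{k_r}\|\leq r/2)\leq C\sum_{\|y\|>r}a(y)e^{-\lambda\|y\|}.
\]
The right-hand side tends to $0$ as $r\to\infty$. Let $k\leq k_r$ be a $(\mathcal G_j)$-stopping time. At time $\hat\tau_k+1$, the two states, recentred at $\gamma^1_{\hat\tau_k}$ and $\gamma^2_{\hat\tau_k}$, have a fixed law and are independent of $\mathcal G_k$. By \eqref{mixing} we can thus fix $r$ so large that, for all $\|x\|>r$ and all such $k$,
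\begin{equation}\label{Jclose}
\bQ_x\big[(1-J_{\hat\tau_k+1}(h_2))^+\big]\leq\varepsilon.
\end{equation}

In what follows, $o(1)$ refers to $n\wedge\|x\|\to\infty$. Note that $h_2(0,x,0)\to\rho^2$ by \eqref{mixing}. Let $k(n)$ be the first index with $\hat\tau_{k(n)}\geq n$. Apply the first inequality of Lemma~\ref{lempair} at time $\hat\tau_{k(n)\wedge k_r}+1$. With \eqref{Jclose}, it gives
\[
\PP(T_x>n)\geq\bQ_x(\hat\tau_{k_r}\geq n)-\varepsilon-o(1).
\]
Next, apply the second inequality at time $\hat\tau_{k_r}+1$. By Theorem~\ref{thmtail}, $H_j(u,\cdot)\leq H_j(0,\cdot)\to0$, so $\bar H_j/h_2$ increases to $1$ pointwise. Up to a translation, the state at that time is drawn from one of finitely many laws, indexed by $S_{k_r}$. Hence
\[
\PP(T_x\leq n)\geq\bQ_x\big(\hat\tau_{k_r}\leq(1-\varepsilon)n\big)-\varepsilon-o(1).
\]

It remains to find the limit law of $\hat\tau_{k_r}$. One has $\hat\tau_{k_r}/k_r\to\mu:=\bQ_0[\hat\tau_1]$ in probability, and by Theorem~\ref{thmCLT} the increments of $S$ have covariance $2\mu\Sigma$. The asymptotics of $k_r$ for fixed $r$ are classical. If $d=1$, Donsker's theorem and the tightness of overshoots show that $\mu k_r/x^2$ converges in law to the hitting time in i). If $d=2$, then $\bQ_x(k_r>\|x\|^{2s})\to1/s$. This is the Erd\H{o}s--Taylor law \cite{ET}, obtained by stopping $a(S)$ when $\|S\|$ exceeds a power of $\|x\|$, since $a(y)/\log\|y\|$ has a positive limit. Neither limit depends on $r$, and we conclude by letting $\varepsilon\to0$.\qed

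\section{Extinction time of the Laplace dual in the survival regime}\label{secblock}

This section concerns $U$ alone and does not use the bidual process.

\begin{theorem}\label{thmblock}
Assume \textup{(S)}. There are $C,\lambda$ such that $\PP_u(t<\zeta<\infty)\leq Ce^{-\lambda t}$ for all $u\in\ell^1_+$ and $t\geq0$.
\end{theorem}

We follow the scheme of Bezuidenhout and Grimmett \cite{BG} for the contact process, see also \cite[Part I, Section 2]{Li}. As in Mueller and Tribe \cite{MuT}, the mass leaving a domain replaces the number of infected boundary points.

All the processes $U^\Lambda$ are driven by the same Brownian motions, and $U^\Lambda$ uses only those indexed by $\Lambda$. The variables $U^\Lambda_t(i)$ are associated, meaning that decreasing events are positively correlated. Indeed, $U^\Lambda$ is the limit in law of the scheme that alternates the monotone migration flow with independent one-dimensional diffusions. At the grid times, this scheme is an increasing function of independent uniform variables. See also \cite{HP}.

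Given $K>0$, we call \emph{seed} a site carrying a mass at least $K$. We first show that seeds are likely to survive, and then that they are produced by any large input.

\begin{lemma}\label{lemseed}
One has $q(K\delta_0)\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Let $Z$ have law $\bar\nu$. By stationarity, \eqref{gen0} has mean zero. For $u=K\delta_0$, this says
\[
\EE\Big[e^{-KZ(0)}\sum_jm(j)Z(j)\Big]=\EE\Big[e^{-KZ(0)}Z(0)\Big(1+\frac{\Psi(K)}K+\frac c2Z(0)\Big)\Big].
\]
Since $|\Psi(K)|/K\leq\theta+\beta K/2$, the right-hand side tends to $0$ by dominated convergence. So, almost surely, $Z(0)=0$ forces $Z(j)=0$ on the support of $m$, and then everywhere by translation invariance. Therefore $q(K\delta_0)\to\bar\nu(\{0\})\leq\inf q$. Finally $\inf q=0$, because $q(U_t)\to0$ a.s.\ on $\{\zeta=\infty\}$ by L\'evy's zero-one law.
\end{proof}

\begin{lemma}\label{leminput}
For each $K$ there is $\kappa>0$ with the following property. Let $\alpha\geq0$ and $y_0\geq0$ be deterministic, and let $\ddr y_t=(\alpha_t-y_t-\Psi(y_t))\ddr t+\sqrt{cy_t}\,\ddr B_t$. Then
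\[
\PP\Big(\sup_{t\leq2}y_t<K\Big)\leq\exp\Big(-\kappa y_0-\kappa\int_0^1\alpha_s\,\ddr s\Big).
\]
\end{lemma}

\begin{proof}
Until it reaches $K$, the process $y$ dominates the solution $\xi$ of the same equation with drift $\alpha_t-(1+\beta K/2)\xi_t$. The variable $\xi_2$ is nonnegative and infinitely divisible, with L\'evy measure $y_0l_2+\int_0^2\alpha_sl_{2-s}\ddr s$. Here $l_s$ is a positive multiple of an exponential law, with parameters continuous in $s>0$. The claim holds with $\kappa:=\min_{1\leq s\leq2}l_s([K,\infty))$.
\end{proof}

The coordinates of $U^\Lambda$ dominate independent diffusions of this type with $\alpha=0$. Use \eqref{kill} if $|U^\Lambda_0|\leq1$ and Lemma~\ref{leminput} otherwise. This gives $p_0=p_0(K)>0$ such that, for every $\Lambda$ and every initial state,
\begin{equation}\label{dieorseed}
\PP(U^\Lambda\text{ dies out or has a seed by time }2)\geq p_0.
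\end{equation}

Write $i_1$ for the first coordinate of a site $i$, and $U^L$ for the process restricted to the slab $\{|i_1|\leq L\}$.

\begin{lemma}\label{lemmoves}
For every $\varepsilon\in(0,1/2)$ there are $K,L,T$ such that each of the following events has probability at least $1-2\varepsilon$ for $U^{2L}$ started from $K\delta_0$:
\begin{itemize}
\item[$(\pm)$] there is a seed with $L<\pm i_1\leq2L$ at some time in $[0,2T]$;
\item[$(0)$] there is a seed with $|i_1|\leq L$ at some time in $[T/2,T]$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $K$ with $q(K\delta_0)<\varepsilon^4$, and then $N$ with $e^{-\kappa N/2}\leq\varepsilon$. Let $\zeta^L$ be the extinction time of $U^L$. The masses sent out through the two sides of the slab are
\[
O_\pm(t):=\int_0^t\sum_{\pm i_1>L}\sum_jm(j-i)U^L_s(j)\,\ddr s.
\]
Set $O:=O_+(\infty)+O_-(\infty)$.

\emph{Step 1: $O=\infty$ a.s.\ on $\{\zeta^L=\infty\}$.} Pick $j$ with $m(j)>0$ and $j_1>0$. With probability bounded below, a seed at $i$ sends a fixed positive mass to $i+j$ within one unit of time. If $i+j$ lies in the slab, Lemma~\ref{leminput} shows that this creates a seed there with probability bounded below. After a bounded number of such steps the mass leaves the slab. By \eqref{dieorseed}, there are thus $t_L,p_L>0$ such that, from any state and with probability at least $p_L$, within time $t_L$ either $U^L$ dies out or $O_+$ increases by $p_L$. The conditional Borel--Cantelli lemma gives the claim.

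\emph{Step 2: $O$ is large.} As in (D), we can realize $U$ as $U^L+R$. Given $U^L$, the process $R$ solves \eqref{generalR} from $0$, and its input is the mass sent out of the slab. On $\{\zeta^L<\infty\}$ we have $R=U$ eventually, so $|R_t|$ either vanishes or tends to infinity. On this event, \eqref{killinput} gives $\PP(\zeta<\infty\,|\,U^L)\geq e^{-2\theta O/c}$. With Step 1, for every $t$,
\[
\PP(O\leq2N)\leq\PP(\zeta^L\leq t)+e^{4\theta N/c}\,\PP(t<\zeta<\infty).
\]
As $L\to\infty$, the first term decreases to $\PP(\zeta\leq t)\leq q(K\delta_0)$. Taking $t$ large, we get $\PP(O\leq2N)<\varepsilon^4$ for all large $L$. By association and symmetry,
\[
\PP(O_+(\infty)\leq N)<\varepsilon^2.
\]

\emph{Step 3: choice of $T$.} Since $O_+$ is continuous and non-decreasing, there is $T<\infty$ with
\[
\PP(O_+(T)<N)\leq\varepsilon\leq\PP(O_+(T)\leq N).
\]
The decreasing events $\{O_+(T)\leq N\}$ and $\{\zeta^L\leq T\}$ together imply $O_+(\infty)\leq N$. By association, $\PP(\zeta^L\leq T)\leq\varepsilon$. For fixed $t$, $\EE[O_+(t)]\to0$ as $L\to\infty$, so $T\to\infty$. We fix $L$ larger than the range of $m$, and so large that $T\geq2$ and $(1-p_0)^{\lfloor T/4\rfloor}\leq\varepsilon$. Then \eqref{dieorseed} gives the bound for the event $(0)$.

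Finally, condition on $U^L$. The coordinates of $U^{2L}$ with $L<i_1\leq2L$ dominate independent diffusions as in Lemma~\ref{leminput}, whose total input up to time $T$ is $O_+(T)$. Half of this input at least arrives in the intervals $[n,n+1]$ with $n$ of one given parity. Apply Lemma~\ref{leminput} on the corresponding intervals $[n,n+2]$. On $\{O_+(T)\geq N\}$, a seed then appears by time $T+2\leq2T$ with probability at least $1-e^{-\kappa N/2}$. This gives $(+)$, and $(-)$ follows by symmetry.
\end{proof}

\begin{lemma}\label{lemperc}
Let $p<1$. There are $K,T$ such that $U$, started from any state with a seed, can be coupled with oriented site percolation of parameter $p$ on $\{(b,n)\in\mathbb Z\times\mathbb Z_+:\ b+n\text{ even}\}$ in the following way. Row $n$ is determined at time $8T(n+1)$ and is independent of the past at time $8Tn$. If an open path from $(0,0)$ crosses the rows $0,\dots,n-1$, then $U_{8Tn}\neq0$.
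\end{lemma}

\begin{proof}
Take $K,L,T$ from Lemma~\ref{lemmoves} and set $\eta:=\sqrt{68\varepsilon}$. By translation we may place the seed at the origin. For $b\in\mathbb Z$, let
\[
E_b:=\{|i_1-2Lb|\leq L\},\qquad\Lambda_b:=\{|i_1-2Lb|\leq5L\}.
\]
By the strong Markov property and comparison, the events of Lemma~\ref{lemmoves} can be used as successive moves from one seed to the next.

Suppose that there is a seed in $E_b$ at a time in $[0,4T]$, and let $b'=b\pm1$. At most two moves $(\pm)$ produce a seed in $E_{b'}$ by time $8T$. Then proceed in rounds, each made of a move $(0)$, followed by one move $(\pm)$ if this is needed to return to $E_{b'}$. A round lasts between $T/2$ and $3T$. After at most $16$ rounds there is a seed in $E_{b'}$ at a time in $[8T,12T]$. The procedure uses only sites of $\Lambda_{b'}$ and at most $34$ moves. It thus fails with probability at most $\eta^2$.

Call a state \emph{$b$-good} if $U^{\Lambda_b}$, started from its restriction to $\Lambda_b$, has a seed in $E_b$ by time $4T$ with probability at least $1-\eta$. This property is increasing, the state $0$ is not $b$-good, and the initial state is $0$-good. By the Markov property at time $8T$ and Markov's inequality, the process $U^{\Lambda_{b'}}$ started from a seed as above is $b'$-good at time $8T$ with probability at least $1-\eta$.

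Consequently, from a $b$-good state, the process restricted to $\Lambda_{b-1}\cup\Lambda_{b+1}\supset\Lambda_b$ is both $(b-1)$-good and $(b+1)$-good at time $8T$ with probability at least $1-3\eta$. Declare $(b,n)$ open if this happens for the process restarted at time $8Tn$, or if $U_{8Tn}$ is not $b$-good. Along an open path from $(0,0)$, the states $U_{8Tn}$ are good, hence non-zero.

Given the past at time $8Tn$, row $n$ is a $7$-dependent field with marginals at least $1-3\eta$. By \cite{LSS}, it dominates an i.i.d.\ field of density $p$ once $\varepsilon$ is small enough. Realizing this domination row by row gives the coupling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmblock}]
For $p$ close to $1$, the cluster of the origin in oriented percolation is infinite with positive probability. On the event that it is finite, its height has an exponential tail \cite[Sections 10 and 12]{Du}.

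Starting from any $u$, wait until $U$ dies out or has a seed. By \eqref{dieorseed}, this takes a time with an exponential tail. If a seed appears, start the coupling of Lemma~\ref{lemperc}. If the percolation cluster dies out, begin again. The number of attempts is dominated by a geometric variable, and the durations of the failed ones have exponential tails, uniformly in the past. On $\{\zeta<\infty\}$ all attempts fail, and $\zeta$ is at most the total duration of the procedure. None of these bounds depends on $u$.
\end{proof}

\end{document}
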